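# Exact Tests for Binary Experiments Under Neyman's Null

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fisher's exact test is derived under the sharp null hypothesis that treatment changes nobody's outcome. Neyman's null of no effect on average is weaker, since treatment may help some subjects and harm others. The validity of the classical exact tests under Neyman's null has so far been established only in large samples. We give finite-sample results for binary outcomes, with randomization as the only source of uncertainty. Working with the expansion of the likelihood over counterfactual counts used by Irons and Cinelli, we prove that: (i) with equal arms, Fisher's exact test is valid under Neyman's null at every sample size, even conditionally on the number of events; (ii) the exact McNemar test is valid in matched pairs; and (iii) under independent assignment with any treatment probability, the exact binomial test of the case split is valid at one-sided levels up to $e^{-2}\approx 0.135$. The last two results yield explicit confidence bounds for the average effect. Under complete randomization with unequal arms, conditional validity can fail. There we prove that the size is at most twice the nominal level, and we leave open whether the factor two is needed.

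## 1 Introduction

A randomized experiment with a binary outcome is usually summarized by a $2\times2$ table, and a standard analysis of that table is Fisher's exact test. The test needs no sampling model. If treatment has no effect on any subject, the act of randomizing alone makes its $p$-value valid (Fisher, 1935).

This sharp null is rarely the hypothesis of interest. A drug may prevent some deaths and cause others, and investigators want to know which number is larger. The relevant hypothesis is Neyman's, which states that the average effect among the subjects is zero (Neyman, 1923). The difference between the two was at the center of the Neyman–Fisher dispute of 1935 (Sabbaghi and Rubin, 2014). Under Neyman's null the total number of events is random, the table is not hypergeometric, and the usual argument for exactness breaks down. Analysts must then either rely on asymptotics or use a different test, which maximizes a $p$-value over all configurations of the unobserved outcomes.

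In this paper we show that in three standard designs neither step is necessary. Our starting point is an idea of Irons and Cinelli (2023). They write the likelihood of a binary experiment in terms of response types and expand it over the unobserved numbers of subjects whom treatment harms or helps, so that it can be integrated term by term against a prior. We compare the terms of this expansion with one another. Neyman's null says that the two counterfactual counts are equal, and this equality forces enough symmetry to control tail probabilities exactly. We obtain: (i) conditional validity of Fisher's exact test with equal arms, and a factor-two bound with arbitrary arms; (ii) validity of the exact McNemar test; and (iii) validity of the exact binomial test under independent assignment. To our knowledge, these are the first finite-sample guarantees for these tests when effects of both signs are allowed.

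**Related literature.** Copas (1973) derived the randomization distribution of matched and unmatched tables in terms of response types, and studied the usual tests through its moments. Large-sample results for weak nulls include Gail et al. (1996), Ding and Dasgupta (2016), Fogarty (2020) and Wu and Ding (2021). In finite samples, Caughey et al. (2023) show that randomization tests remain valid when *no* subject has a positive effect, which excludes the offsetting effects considered here.

Exact inference for the average effect on a binary outcome was developed by Chiba (2015) and Rigdon and Hudgens (2015), who maximize over configurations of response types. Li and Ding (2016) and Aronow, Chang and Lopatto (2025) shorten this search using monotonicity properties of the distribution of the difference in means in balanced designs. These papers are the closest to ours. They concern a different test and an unconditional distribution, whereas the critical value of Fisher's test depends on the random number of events.

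We borrow several tools. The closure of symmetric unimodal sequences under convolution is classical (see Stanley, 1989), and our extension to strata follows Birnbaum (1948). The result for independent assignment uses the proof of Gaffke's (2005) conjecture by Vlassis and Thomas (2026), together with a comparison of exponential sums in the style of Bock et al. (1987).

**Outline of the paper.** Section 2 sets up the problem and reviews the three tests. Section 3 states and proves the main results. Section 4 gives examples, including ones that mark the limits of the theorems. Section 5 concludes. Two proofs are deferred to the Supplement.

## 2 Preliminaries

In this section we fix notation, describe the designs and their exact tests, and record the expansion of the likelihood on which our analysis rests.

### 2.1 Potential outcomes

There are $N$ subjects. Subject $u$ has fixed potential outcomes $Y_u(0),Y_u(1)\in\{0,1\}$, and we observe the one that corresponds to the assigned arm. An outcome of 1 is called an *event*. Each subject has one of four response types.

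| Type | $Y(0)$ | $Y(1)$ | Count |
|---|---|---|---|
| doomed | 1 | 1 | $n_D$ |
| immune | 0 | 0 | $n_I$ |
| causal | 0 | 1 | $n_C$ |
| preventive | 1 | 0 | $n_P$ |

The average treatment effect is $(n_C-n_P)/N$. The sharp null is $n_C=n_P=0$, and Neyman's null is $n_C=n_P$. We mostly work with the one-sided version
$$H_0:\ n_C\le n_P .$$
The opposite direction follows by exchanging the labels of the arms. All probabilities refer to the random assignment. We write $y_1$ and $y_0$ for the numbers of events in the treatment and control arms, and $S=y_1+y_0$.

### 2.2 Designs and their exact tests

**Complete randomization.** A uniformly random set of $N_1$ subjects is treated, and a uniformly random set of $N_0$ of the others serves as control. We allow $N_1+N_0<N$, as when two arms of a larger trial are compared. Let $H_s$ have the hypergeometric law
$$\mathbb P(H_s=y)=\binom{N_1}{y}\binom{N_0}{s-y}\Big/\binom{N_1+N_0}{s}.$$
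Fisher's one-sided $p$-value is $p_F(y_1,y_0)=\mathbb P(H_{y_1+y_0}\ge y_1)$. Drawing without replacement gives a coupling with $H_s\le H_{s+1}\le H_s+1$. Hence $p_F$ is nonincreasing in $y_1$ and nondecreasing in $y_0$.

**Matched pairs.** The subjects form fixed pairs, and independent fair coins select the treated member of each. Let $n_+$ and $n_-$ count the pairs in which the treated outcome minus the control outcome equals $+1$ and $-1$. The exact McNemar $p$-value is $b(n_+,n_-)$, where
$$b(x,y)=\mathbb P\{\mathrm{Binomial}(x+y,1/2)\ge x\}.$$
It is nonincreasing in $x$ and nondecreasing in $y$.

**Independent assignment.** Each subject is treated independently with known probability $\pi\in(0,1)$. The exact test of the case split has $p$-value
$$p_B(y_1,y_0)=\mathbb P\{\mathrm{Binomial}(y_1+y_0,\pi)\ge y_1\}.$$

Each of these $p$-values is valid under the sharp null.

### 2.3 The response type expansion

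Suppose for a moment that subjects are sampled from a population in which the four types have probabilities $D,I,C,P$. The risks under treatment and control are then $D+C$ and $D+P$. Up to binomial coefficients, the likelihood is the polynomial
$$
\mathcal L_{y_1,y_0}=(D+C)^{y_1}(I+P)^{N_1-y_1}(D+P)^{y_0}(I+C)^{N_0-y_0}\,T^{N-N_1-N_0},
$$
where $T=D+I+C+P$. Irons and Cinelli (2023, Theorem 1) expand this likelihood after writing the type probabilities in terms of baseline risk, efficacy and side effects. We treat $D,I,C,P$ as indeterminates. For a polynomial $F$, let $\langle F\rangle$ be its coefficient of $D^{n_D}I^{n_I}C^{n_C}P^{n_P}$, and put
$$Q(y_1,y_0)=\langle\mathcal L_{y_1,y_0}\rangle .$$
The following is Copas's randomization distribution in this notation.

**Lemma 1.** *Under complete randomization,*
$$
\mathbb P(y_1,y_0)=\binom{N_1}{y_1}\binom{N_0}{y_0}\,Q(y_1,y_0)\Big/\binom{N}{n_D,\,n_I,\,n_C,\,n_P}.
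$$
*In particular, the law of $y_1$ given $S=s$ is proportional to $\mathbb P(H_s=y_1)\,Q(y_1,s-y_1)$.*

*Proof.* Place the subjects in $N$ seats in random order, with the first $N_1$ seats treated and the next $N_0$ seats controls. All words in the letters $D,I,C,P$ with the given letter counts are equally likely. Fix which seats show an event. The letters allowed in each seat are those of one linear factor of $\mathcal L_{y_1,y_0}$, so $Q(y_1,y_0)$ counts the compatible words. The binomial coefficients count the choices of seats. ∎

Thus $Q$ measures exactly how the table departs from the hypergeometric law.

## 3 Validity under Neyman's null

In this section we take the designs in turn. We begin with equal arms, where the guarantee is conditional. We then consider unequal arms, matched pairs and independent assignment, and close with an extension to strata.

### 3.1 Complete randomization with equal arms

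Let $N_1=N_0=n$ and $R=y_1-y_0$. Under the sharp null, the law of $R$ given $S=s$ is that of $R_s^*=2H_s-s$, which is symmetric about zero.

**Theorem 1.** *Suppose $N_1=N_0$ and $n_C\le n_P$. For every $s$ of positive probability and every $t>0$,*
$$\mathbb P(R\ge t\mid S=s)\le\mathbb P(R_s^*\ge t).\tag{3.1}$$
*Consequently $\mathbb P(p_F\le\alpha\mid S)\le\alpha$ for all $\alpha\le1/2$. If $n_C=n_P$, the two-sided Fisher test is conditionally valid at every level.*

The proof uses a class of polynomials. Write $[g]=C^g+C^{g-1}P+\dots+P^g$. Call a polynomial *peaked* if it is a nonnegative linear combination of terms $D^aI^b(CP)^e[g]$ with integers $a,b,e,g\ge0$.

**Lemma 2.** *Products of peaked polynomials are peaked. If $F$ is peaked, $n_C\le n_P$, and $a,b,j\ge0$, then*
$$
\langle F\,D^aI^b(C^j-P^j)\rangle\le0
\qquad\text{and}\qquad
\langle F\,D^aI^bC^j(C-P)\rangle\le0 .
$$

*Proof.* The first claim follows from the identity
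$$[g][g']=\sum_{e=0}^{\min(g,g')}(CP)^e\,[g+g'-2e].$$
For the second, let $\chi(k,l)$ be the coefficient of $D^{n_D-a}I^{n_I-b}C^kP^l$ in $F$, for any integers $k,l$. The coefficient of $C^kP^l$ in $(CP)^e[g]$ is one if $k+l=2e+g$ and $|k-l|\le g$, and is zero otherwise. Hence, for fixed $k+l$, the number $\chi(k,l)$ is a nonincreasing function of $|k-l|$.

The two quantities in the statement are
$$
\chi(n_C-j,\,n_P)-\chi(n_C,\,n_P-j)
\qquad\text{and}\qquad
\chi(n_C-j-1,\,n_P)-\chi(n_C-j,\,n_P-1).
$$
Put $\delta=n_P-n_C\ge0$. The first is nonpositive because $|\delta+j|\ge|\delta-j|$. The second is nonpositive because $|\delta+j+1|\ge|\delta+j-1|$. ∎

*Proof of Theorem 1.* Define
$$G_C=(D+C)(I+C),\qquad G_P=(D+P)(I+P),$$
and note that $G_C-G_P=(C-P)T$. The polynomials $(D+C)(D+P)=D^2+D[1]+CP$, $(I+C)(I+P)$ and $T$ are peaked. By Lemma 2, so is
$$F_{k,l}=\{(D+C)(D+P)\}^{k}\,\{(I+C)(I+P)\}^{l}\,T^{N-2n}.$$
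For a table with $r=y_1-y_0\ge0$, collecting factors gives
$$
\mathcal L_{y_1,y_0}=F_{y_0,\,n-y_1}\,G_C^{\,r},\qquad
\mathcal L_{y_0,y_1}=F_{y_0,\,n-y_1}\,G_P^{\,r}.
$$
Fix $s$, and write $q(r)=Q(y_1,y_0)$ for the table with sum $s$ and difference $r$. We establish two properties of $q$.

*Reflection.* The polynomial $G_C^r-G_P^r$ is a nonnegative combination of terms $D^aI^b(C^j-P^j)$. Lemma 2 therefore gives
$$q(r)\le q(-r),\qquad r\ge0.\tag{3.2}$$

*Monotonicity.* Suppose $r\ge0$, $y_0\ge1$ and $y_1\le n-1$, and put $F'=F_{y_0-1,\,n-y_1-1}$. Since $F_{y_0,\,n-y_1}=F'G_CG_P$,
$$
\mathcal L_{y_1+1,\,y_0-1}-\mathcal L_{y_1,y_0}
=F'G_C^{\,r+1}(G_C-G_P)=(F'T)\,G_C^{\,r+1}(C-P).
$$
Here $F'T$ is peaked, and $G_C^{r+1}$ is a nonnegative combination of monomials $D^aI^bC^j$. Lemma 2 gives
$$q(r+2)\le q(r),\qquad r\ge0.\tag{3.3}$$

Now let $h$ be the mass function of $R_s^*$. By Lemma 1, the conditional law of $R$ is proportional to $hq$. It suffices to prove (3.1) for $t>0$ in the support of $h$. Put
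$$\beta=\sum_{r\ge t}h(r)\in(0,1/2],\qquad A=\sum_{r\ge t}h(r)q(r).$$
By (3.3), $A\le\beta q(t)$. By (3.2) and the symmetry of $h$, the terms with $r\le-t$ contribute at least $A$ to $\sum_r h(r)q(r)$. By (3.2) and (3.3), $q(r)\ge q(t)$ whenever $|r|<t$. Therefore
$$
\sum_r h(r)q(r)\ \ge\ 2A+(1-2\beta)q(t)\ \ge\ 2A+(1-2\beta)\frac A\beta=\frac A\beta ,
$$
which is (3.1).

A table with $R\le0$ has $p_F>1/2$. For $\alpha\le1/2$, the rejection region on $\{S=s\}$ is thus empty or of the form $\{R\ge t\}$, with $t>0$ and $\mathbb P(R_s^*\ge t)\le\alpha$. This proves one-sided validity. If $n_C=n_P$, then (3.1) also holds for $-R$. The two-sided $p$-value is $\mathbb P(|R_s^*|\ge|r|)$ at the observed $r$, so it is valid as well. ∎

**Remark 1.** Inequality (3.1) says that the sharp null is least favorable for each value of the margin. It therefore applies to any test that rejects when $R$ exceeds a positive threshold depending on $S$, including the mid-$p$ and Pearson tests. Offsetting effects never raise the conditional size of such a test above its value under the sharp null.

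### 3.2 Complete randomization with unequal arms

When $N_1\ne N_0$ the factorization above is unavailable, and conditional validity can fail (Section 4.2). An unconditional bound still holds. It comes from placing a prior on the response types under which the two arms cannot be distinguished.

**Theorem 2.** *For any $N_1,N_0$, any $\alpha\in[0,1]$, and any population with $n_C\le n_P$,*
$$
\mathbb P(p_F\le\alpha)\ \le\ \frac{\alpha}{\mathbb P\{\mathrm{Binomial}(n_C+n_P,1/2)\ge n_C\}}\ \le\ 2\alpha .
$$

*Proof.* Consider the $M=n_C+n_P$ causal or preventive subjects. Let $\rho(j)$ be the rejection probability when $j$ of them are causal and the rest preventive. By the symmetry of the design, it does not matter which $j$ they are. Changing a subject from preventive to causal can only raise $y_1$ or lower $y_0$. Hence $\rho$ is nondecreasing.

Relabel the $M$ subjects as causal or preventive by independent fair coins, and let $J$ be the number labeled causal. For any fixed assignment, their observed outcomes are independent fair coins, whichever arms they are in. The same is true if we relabel them as doomed or immune by fair coins. The two relabelings therefore give the same law for the data. After the second one the sharp null holds, so $\mathbb E\rho(J)\le\alpha$. It follows that
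$$\rho(n_C)\,\mathbb P(J\ge n_C)\le\alpha .$$
Finally, $\mathbb P(J\ge n_C)\ge1/2$ because $n_C\le M/2$. ∎

Twice Fisher's $p$-value is thus valid for $H_0$ in every completely randomized experiment.

### 3.3 Matched pairs

In this design we can test any value of the average effect by adding artificial pairs to the data. Write $e^+=\max(e,0)$ and $e^-=\max(-e,0)$.

**Theorem 3.** *Let $\Delta$ be an integer and $e=\lceil\Delta/2\rceil$. In a matched-pair design with $n_C-n_P\le\Delta$,*
$$\mathbb P\{b(n_++e^-,\ n_-+e^+)\le\alpha\}\le\alpha\qquad\text{for all }\alpha\le1/2 .$$
*In particular, the exact McNemar test is valid for $H_0$.*

*Proof.* The difference in each pair takes two values in $\{-1,0,1\}$, possibly equal, with probability $1/2$ each. Call the sum of these two values the *score* of the pair. The score equals the sum of the two individual treatment effects, so the scores add to $n_C-n_P$.

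Adjoin $|e|$ pairs whose difference is the constant $-\operatorname{sign}(e)$. The total score is now at most zero. Raising one of the values of a pair by one can only lower the $p$-value. We may therefore assume that the total score is exactly zero, and we let $n_\pm$ include the adjoined pairs.

Pairs with scores $2,1,-1,-2$ have values $\{1,1\}$, $\{1,0\}$, $\{0,-1\}$, $\{-1,-1\}$, respectively. Before looking at the assignment, partition the pairs into groups as follows.

1. Each pair of score zero forms its own group.
2. Form as many groups with scores $(2,-2)$ and $(1,-1)$ as possible.
3. The remaining scores sum to zero, so they split into groups $(2,-1,-1)$ or into groups $(-2,1,1)$.

In every group, the sum of the differences lies in $\{-1,0,1\}$ and is symmetric about zero. These sums are independent. Let $\tilde n_\pm$ count the groups with sum $\pm1$. Given $\tilde n_++\tilde n_-$, the count $\tilde n_+$ is binomial with success probability $1/2$, so $b(\tilde n_+,\tilde n_-)$ is a valid $p$-value.

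The observed counts are $n_\pm=\tilde n_\pm+k$, where $k\ge0$ is the number of cancellations within groups. Let $W_m$ be a sum of $m$ independent random signs. For $t=x-y\ge1$ and $m=x+y$,
$$
b(x+1,y+1)-b(x,y)=\tfrac14\{\mathbb P(W_m=t-2)-\mathbb P(W_m=t)\}\ge0 .
$$
If $b(n_+,n_-)\le\alpha\le1/2$, then $n_+>n_-$. Applying the last display $k$ times gives $b(\tilde n_+,\tilde n_-)\le\alpha$, and this event has probability at most $\alpha$. ∎

**Remark 2.** The $p$-value is nondecreasing in $\Delta$. The smallest value of $\Delta$ that is not rejected is therefore an exact lower confidence bound for $n_C-n_P$. Exchanging the arms gives an upper bound.

### 3.4 Independent assignment

Let $\Gamma_k$ denote a gamma variable of shape $k$ and unit scale, with $\Gamma_0=0$. For an integer $\Delta\ge0$, define
$$
p_\Delta(y_1,y_0)=\mathbb P\left(\frac{\Gamma_{y_1}}{\pi}\le\frac{\Gamma'_{y_0+1}}{1-\pi}+\Gamma''_{\Delta}\right),
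$$
where the three gamma variables are independent. The relation between beta and binomial tails gives $p_0=p_B$.

**Theorem 4.** *Under independent assignment with any $\pi\in(0,1)$, if $n_C-n_P\le\Delta$, then*
$$\mathbb P(p_\Delta\le\alpha)\le\alpha\qquad\text{for all }\alpha\le e^{-2}.$$
*In particular, the exact binomial test is valid for $H_0$ at these levels.*

We need two ingredients. Below, $E_0,E_1,\dots$ are independent standard exponential variables, independent of the data. The first ingredient is Theorem 1 of Vlassis and Thomas (2026), which we state after shifting and rescaling.

**Theorem (Vlassis and Thomas).** *Let $\gamma>0$, and let $V_1,\dots,V_m$ be independent with $V_j\ge-\gamma$ and $\mathbb EV_j\le0$. Then*
$$\tilde p=\mathbb P\Big(\sum_j V_jE_j-\gamma E_0\le0\ \Big|\ V_1,\dots,V_m\Big)$$
*satisfies $\mathbb P(\tilde p\le\alpha)\le\alpha$ for all $\alpha\in[0,1]$.*

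This cannot be applied to the subjects directly, because causal subjects contribute a positive mean. We link each of them to a partner that cancels this mean. The second ingredient, proved in Supplement A.1, shows that the analyst does not need to know the links.

**Lemma 3.** *Let $a>0$ and $0<\beta\le\gamma$. Let $Z=-\gamma E_0+\sum_{j=3}^m c_jE_j$ with all $c_j\le a$. Put*
$$W=Z+aE_1-\beta E_2,\qquad W'=Z+(a-\beta)E_1 .$$
*If $\mathbb P(W\le0)\le e^{-2}$, then $\mathbb P(W'\le0)\le\mathbb P(W\le0)$.*

*Proof of Theorem 4.* Put $a=1/\pi$ and $\gamma=1/(1-\pi)>1$. Give a subject the weight $a$ if it is a treated event, $-\gamma$ if it is a control event, and $0$ otherwise. The weights are independent, and the weight of subject $u$ has mean $Y_u(1)-Y_u(0)$. Adjoin $\Delta$ artificial subjects with constant weight $-1$.

Multiply each weight by its own exponential variable, add the results, and subtract $\gamma E_0$. Call this sum $W$. Given the data,
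$$\mathbb P(W\le0)=p_\Delta(y_1,y_0).$$

Since $n_C\le n_P+\Delta$, we can link each causal subject to a distinct preventive or artificial subject, independently of the assignment. Treat each link as one group, and each unlinked subject as a group of its own. Let $V_j$ be the total weight of group $j$. The $V_j$ are independent and have nonpositive means. They satisfy $V_j\ge-\gamma$, because a causal subject has weight $0$ or $a$. The corresponding $\tilde p$ is therefore a valid $p$-value.

The sum defining $\tilde p$ differs from $W$ only for links in which both weights are nonzero. For such a link, $W$ contains two terms with coefficients $a$ and $-\beta$, where $\beta\in\{1,\gamma\}$. The sum defining $\tilde p$ contains one term with coefficient $a-\beta$.

Suppose $p_\Delta\le\alpha\le e^{-2}$, and merge these terms one link at a time. All coefficients stay at most $a$, and the term $-\gamma E_0$ is untouched. By Lemma 3, the probability never increases. Thus $p_\Delta\le\alpha$ implies $\tilde p\le\alpha$, and the theorem follows. ∎

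**Remark 3.** If $\Delta=0$ is rejected, then the smallest $\Delta$ that is not rejected is an exact lower confidence bound for $n_C-n_P$.

**Remark 4.** Theorem 4 removes the factor two of Theorem 2 in the limit of rare events. Fix $n_D$ and $n_C\le n_P$, and let $N=N_1+N_0\to\infty$ with $N_1/N\to\pi$. Only finitely many tables can occur. Their probabilities converge to those under independent assignment, and $p_F\to p_B$ on each of them. Hence the limit superior of the size of Fisher's test is at most $\alpha$, for every $\alpha<e^{-2}$.

### 3.5 Extension to strata

Suppose the subjects are divided into strata that are randomized independently, each by complete randomization with equal arms. Let $S_j$ and $R_j$ be the sum and difference of the event counts in stratum $j$. The exact Cochran–Mantel–Haenszel test compares $\sum_jR_j$ with the law of $\sum_jR^*_{S_j}$, where the summands are independent and computed within strata.

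**Corollary 1.** *If the average effect is zero in every stratum, then for all $t>0$,*
$$
\mathbb P\Big(\Big|\sum_jR_j\Big|\ge t\ \Big|\ S_1=s_1,S_2=s_2,\dots\Big)\le\mathbb P\Big(\Big|\sum_jR^*_{s_j}\Big|\ge t\Big).
$$
*The two-sided exact Cochran–Mantel–Haenszel test is therefore conditionally valid.*

The proof is in Supplement A.2.

## 4 Examples

We now illustrate the results on a small population, show that three restrictions cannot simply be dropped, and revisit a well-known trial.

### 4.1 An experiment with eight subjects

Take $N_1=N_0=4$, with three doomed subjects, three immune subjects, one causal subject and one preventive subject. The total $S$ equals $3$, $4$ or $5$, with probabilities $2/7$, $3/7$ and $2/7$. On $\{S=4\}$, Lemma 1 gives $q(0)=8$, $q(2)=6$ and $q(4)=0$, in agreement with (3.3). The conditional tails are as follows.

| $s$ | $t$ | $\mathbb P(R\ge t\mid S=s)$ | Fisher's tail probability |
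|---|---|---|---|
| 4 | 2 | $1/5$ | $17/70$ |
| 4 | 4 | $0$ | $1/70$ |
| 3 or 5 | 1 | $1/2$ | $1/2$ |
| 3 or 5 | 3 | $1/20$ | $1/14$ |

### 4.2 Limits of the theorems

**Levels above one half.** Take $N=2n$ and $n_C=n_P=n$, with equal arms. Then $y_1=y_0$ for every assignment, and $p_F\to1/2$ in probability as $n\to\infty$. At any one-sided level above $1/2$, the size tends to one.

**Unequal arms.** Take $N_1=1$ and $N_0=39$, with one causal, one preventive and 38 immune subjects. We have $S=2$ exactly when the causal subject is treated, and then $p_F=0.05$. At level $0.05$, the rejection probability given $S=2$ is one. The unconditional rejection probability is $1/40$.

**Three outcome values.** Take $N=2n$ with equal arms and $Y_u(0)=0$ for all $u$. Let $Y_u(1)=1$ for all subjects but one, who has $Y_u(1)=-(N-1)$. The average effect is zero. With probability $1/2$ the exceptional subject is a control, and the randomization $p$-value for the difference in means is then $1/\binom{2n}{n}$. This familiar construction, in the spirit of Bahadur and Savage (1956), shows that Theorems 1 and 2 do not extend to general outcomes.

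### 4.3 Aspirin and fatal myocardial infarction

In the Physicians' Health Study, as analyzed by Irons and Cinelli (2023), there were 26 fatal infarctions among 11,034 subjects on placebo and 10 among 11,037 on aspirin. Consider the hypothesis that, among these subjects, aspirin would cause at least as many fatal infarctions as it would prevent.

If assignment is modeled by fair coins, Theorem 4 gives the valid $p$-value
$$\mathbb P\{\mathrm{Binomial}(36,1/2)\ge26\}\approx0.0057 .$$
If it is modeled by complete randomization with the observed arm sizes, Fisher's one-sided $p$-value is below $0.006$. Theorem 2 then gives a valid $p$-value below $0.012$. Neither conclusion assumes that the subjects were sampled from a population, or that aspirin harms no one.

## 5 Conclusion

We have shown that three classical exact tests for binary experiments remain valid under Neyman's null in finite samples. These are Fisher's test with equal arms, McNemar's test in matched pairs, and the binomial test under independent assignment. In each case the proof sets the causal subjects against the preventive ones. The analyst never needs to know how many there are of either type.

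One case is settled only up to a constant. For complete randomization with unequal arms we have proved the bound $2\alpha$, and the bound $\alpha$ only in the limit of rare events. We conjecture that the unconditional size is at most $\alpha$ at conventional levels. By Section 4.2, a proof would have to combine different values of the margin $S$. It is also open whether the exact Cochran–Mantel–Haenszel test is valid when effects cancel only across strata. Theorem 3 answers this question when every stratum is a pair.

## A Supplement

### A.1 Proof of Lemma 3

We first locate the mean of $W$, then the mode of an auxiliary sum, and finally compare the two probabilities.

**Step 1: the mean of $W$ is at least $\gamma$.** Let $F$ be the distribution function of $W$, and let $\mu=\mathbb EW$. The density of $W$ is log-concave, as a convolution of log-concave densities. It is positive everywhere, since the coefficients have both signs. Thus $F$ is log-concave and strictly increasing. Jensen's inequality gives the standard bound
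$$\log F(\mu)\ge\mathbb E\log F(W)=-1 .$$
Write $W=U-\gamma E_0$ with $U$ independent of $E_0$. Then
$$F(x)=\mathbb E\min\{1,e^{-(U-x)/\gamma}\},$$
so $F(x-\gamma)\ge e^{-1}F(x)$ for all $x$. It follows that $F(\mu-\gamma)\ge e^{-2}\ge F(0)$, and hence $\mu\ge\gamma$.

**Step 2: the mode of an auxiliary sum is nonnegative.** Let $V=W+(a-\beta)E^*$, with a new standard exponential variable $E^*$. Write $V=\sum_jd_jE_j$ after relabeling, and note that all $d_j\le a$. At least three coefficients are nonzero, so the density $f$ of $V$ is continuously differentiable. It is also log-concave.

Let $f_j$ be the density of $V+d_jE^{**}$, for a further independent standard exponential variable $E^{**}$. Comparing characteristic functions gives
$$
f=f_j+d_jf_j',\qquad xf(x)=\sum_jd_jf_j(x).
$$
Differentiating the second identity and using the first yields
$$f(x)+xf'(x)=\sum_j\{f(x)-f_j(x)\}.$$
Let $x_0$ be a mode of $f$, and put $w_j=f(x_0)-f_j(x_0)$. Each $w_j$ is nonnegative, because $f_j$ is an average of translates of $f$. Since $f'(x_0)=0$, we have $\sum_jw_j=f(x_0)$. Therefore
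$$
(\mathbb EV-x_0)f(x_0)=\sum_jd_jw_j\le a\,f(x_0).
$$
Bounds of this kind on the mode go back to Bock et al. (1987). Combining it with Step 1,
$$x_0\ge\mathbb EV-a=\mu-\beta\ge\gamma-\beta\ge0 .$$
As $f$ is unimodal, $f'(0)\ge0$.

**Step 3: comparison.** Let $F_V$ and $F_{W'}$ be the distribution functions of $V$ and $W'$, and let $\partial$ denote differentiation. Removing an independent term $cE$ from a sum applies the operator $1+c\partial$ to its distribution function. In law, $V$ is $W$ plus a term with coefficient $a-\beta$. It is also $W'$ plus two terms with coefficients $a$ and $-\beta$. Hence
$$
F=\{1+(a-\beta)\partial\}F_V,\qquad F_{W'}=(1+a\partial)(1-\beta\partial)F_V .
$$
Subtracting gives $F(0)-F_{W'}(0)=a\beta f'(0)\ge0$. ∎

### A.2 Proof of Corollary 1

Condition on all the $S_j$, under which the $R_j$ remain independent. Call a law *centered* if it lives on the even integers or on the odd integers, and its mass function there is symmetric and nonincreasing in absolute value.

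Each $R^*_{s_j}$ is centered. Each $R_j$ is centered too, by Lemma 1 and by (3.2) and (3.3) applied in both directions. Sums of independent centered variables are centered, by the product identity in Lemma 2 with $C=z$ and $P=1/z$.

If $U$ is centered, then $r\mapsto\mathbb P(|U+r|\ge t)$ is even, and it is nondecreasing in $|r|$ along either parity class. To see this, let $w$ be the largest integer below $t$ with the parity of $U+r$. If $w<0$ the probability is one. Otherwise, for $r\ge0$, the increment from $r$ to $r+2$ is
$$\mathbb P(U=w-r)-\mathbb P(U=-w-r-2)\ge0 .$$

By Theorem 1, $|R_j|$ is stochastically smaller than $|R^*_{s_j}|$, and the two have the same parity. Replace $R_j$ by $R^*_{s_j}$ one stratum at a time, taking $U$ to be the sum of the other terms. No replacement decreases the tail probability. ∎
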